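\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title{A Higman inequality for geometric distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koolen and Qiao conjectured that a distance-regular graph of large diameter with $a_1=1$ and smallest eigenvalue $-k/2$ is $H(D,3)$, $B_D(2)$ or $^2A_{2D-1}(2)$. We deduce this from a valency bound that does not involve the diameter.

\smallskip\noindent
{\bf Theorem.} A geometric distance-regular graph with diameter at least $3$, Delsarte cliques of size $s+1\geq 3$ and valency $k>s^{80}$ is a Hamming graph or a dual polar graph.

\smallskip\noindent
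For each clique size there are therefore only finitely many other examples. We also obtain:

\smallskip\noindent
{\bf Theorem.} There is an absolute constant $D_0$ such that every thick regular near $2D$-gon with head $h$ and $D>\max\{D_0,2h\}$ is a Hamming graph or a dual polar graph.
\end{abstract}

\section{Introduction}

Terminology is explained in Section 2; see also \cite{BCN,DKT}. Koolen and Qiao \cite{KQ15,KQ17} conjectured that a distance-regular graph with valency $k$, $a_1=1$, smallest eigenvalue $-k/2$ and sufficiently large diameter $D$ is one of the following:
\begin{enumerate}
\item the Hamming graph $H(D,3)$;
\item the dual polar graph $B_D(2)$;
\item the dual polar graph $^2A_{2D-1}(2)$.
\end{enumerate}
They used light tails to settle the case $c_2\geq5$ in \cite{KQ17}, and later reached $c_2\geq 3$ in \cite{QK}.

These graphs are geometric, with lines of size three. Consider more generally a geometric distance-regular graph with $s+1\geq3$ vertices on a line and $t+1$ lines on a vertex. For generalized quadrangles, hexagons and octagons, the inequalities of Higman and of Haemers and Roos give $t\leq s^2$, $t\leq s^3$ and $t\leq s^2$ (see \cite[Section 6.5]{BCN}). For regular near $2D$-gons with head $h$, Hiraki and Koolen \cite{HK} proved $t<s^{4D/h-1}$, and Vanhove \cite{V} proved $t+1\leq (s^{2D}-1)/(s^2-1)$; see also \cite{DBV}. Koolen and Qiao \cite{KQ15} bounded $k$ in terms of $D$ and the ratio of $k$ to the smallest eigenvalue. Some dependence on $D$ is forced by the Hamming and dual polar graphs. Our main result says that they are the only obstruction.

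\begin{theorem}\label{main}
Let $\Gamma$ be a non-bipartite geometric distance-regular graph with valency $k$, diameter $D\geq3$ and smallest eigenvalue $-k/s$. If $k>s^{80}$, then $\Gamma$ is a Hamming graph or a dual polar graph.
\end{theorem}

The first consequence contains the conjecture above.

\begin{theorem}\label{finite}
For each $s\geq2$, all but finitely many geometric distance-regular graphs with diameter at least $3$ and Delsarte cliques of size $s+1$ are Hamming graphs or dual polar graphs. In particular, all but finitely many distance-regular graphs with $D\geq 3$, $a_1=1$ and smallest eigenvalue $-k/2$ are $H(D,3)$, $B_D(2)$ or $^2A_{2D-1}(2)$.
\end{theorem}

Here $s$ is fixed. In the conjectures of Koolen and Bang \cite{KB} on geometric graphs it is $t$ that is fixed; see \cite{LK} for recent work on those.

Thick regular near $2D$-gons with $D\geq4$ and $c_2\geq3$ were classified by Brouwer and Wilbrink \cite{BW} and De Bruyn \cite{DB}. Our second consequence needs no hypothesis on $c_2$ and is uniform in $s$. For large diameter it leaves open only the case of large girth, $D\leq 2h$.

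\begin{theorem}\label{near}
There is an absolute constant $D_0$ such that every thick regular near $2D$-gon with head $h$ and $D>\max\{D_0,2h\}$ is a Hamming graph or a dual polar graph.
\end{theorem}

Our starting point is \cite[Section 3]{KQ17}. There $\theta_1$ is bounded below using the first moment of the spectral distribution of $E_D\circ E_D$, and above using an induced generalized quadrangle. We use higher moments of $E_D\circ E_D$ and of $E_1\circ E_D$. They show that, for large $k$, the integers $c_{i+1}-c_i$ are very nearly the moments of a probability measure.

Section 2 collects the definitions and the combinatorial facts that we need. In Section 3 we bound the valency of a graph whose intersection numbers begin like those of a tree of cliques, a Hamming graph or a dual polar graph, and then depart from them. In Section 4 we show that large valency forces one of these three beginnings, and prove Theorem \ref{main}. The two consequences are derived in Section 5.

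\section{Preliminaries and definitions}

Graphs are finite and simple. Let $\Gamma$ be distance-regular with diameter $D$, valency $k$, intersection numbers $a_i,b_i,c_i$, distance matrices $A_i$ (with $A=A_1$), eigenvalues $k=\theta_0>\cdots>\theta_D$ and minimal idempotents $E_0,\dots,E_D$. We write $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$, and $k_i$ for its size. The \emph{head} $h$ is the largest $i$ with $(c_i,a_i,b_i)=(c_1,a_1,b_1)$.

Each eigenvalue $\theta$ has a \emph{standard sequence} $u_i=u_i(\theta)$, given by $u_0=1$ and $c_iu_{i-1}+a_iu_i+b_iu_{i+1}=\theta u_i$. There are unit vectors $\hat x$ with $\langle\hat x,\hat y\rangle=u_{d(x,y)}$, so $|u_i|\leq1$.

For $M=\sum_iM_iA_i$ we have $(AM)_i=c_iM_{i-1}+a_iM_i+b_iM_{i+1}$. Since $E_j$ is a positive multiple of $\sum_iu_i(\theta_j)A_i$, for positive semidefinite $M$ there are $\omega_j\geq0$ such that
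\begin{equation}\label{psd}
M_i=\sum_j\omega_ju_i(\theta_j),\qquad (P(A)M)_0=\sum_j\omega_jP(\theta_j)
\end{equation}
for all $i$ and all polynomials $P$. By the Krein conditions, $\sum_iu_i(\theta)u_i(\theta')A_i$ is positive semidefinite for any eigenvalues $\theta,\theta'$.

A \emph{Delsarte clique} is a clique of size $1-k/\theta_D$. The graph is \emph{geometric} \cite{G} if it has a set of Delsarte cliques, called \emph{lines}, covering each edge exactly once. From now on, $\Gamma$ is non-bipartite and geometric with $D\geq3$. We put
\[
s=-k/\theta_D\geq2,\qquad n=t+1=-\theta_D,\qquad \lambda=-1/s,\qquad \sigma_i=u_i(\theta_D).
\]
Thus each vertex is on $n$ lines and $k=sn$.

A vertex is at distance at most $D-1$ from each line. If this distance is $i$, it is attained by exactly $\gamma_i$ vertices of the line, where $1\leq\gamma_i\leq s$ and $\gamma_i\sigma_i+(s+1-\gamma_i)\sigma_{i+1}=0$ (see \cite[Section 4]{DKT}). Let $e$ be the least $i$ with $\gamma_i\geq2$, and put $e=D$ if there is none. Then $\sigma_i=\lambda^i$ for $i\leq e$.

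If $d(x,y)=i\leq e$, exactly $c_i$ lines on $y$ meet $\Gamma_{i-1}(x)$. We say that the others \emph{lead away from} $x$. Hence
\begin{equation}\label{ab}
a_i=(s-1)c_i,\qquad b_i=s(n-c_i)\qquad(0\leq i<e).
\end{equation}
If $e<D$, then $c_e<n$ and
\begin{equation}\label{abe}
a_e=(s-1)c_e+(\gamma_e-1)(n-c_e),\qquad b_e=(s+1-\gamma_e)(n-c_e).
\end{equation}
If $e=D$, then $c_D=n$ and (\ref{ab}) also holds for $i=D$. The graphs with $e=D$ are exactly the \emph{thick regular near $2D$-gons}. If $e\geq2$, then $\Gamma$ has no induced $K_{2,1,1}$, and $h$ is the largest $i<e$ with $c_i=1$.

The first lemma is in the style of Higman's inequality; compare \cite{HK,V}.

\begin{lemma}\label{first}
If $e=1$, then $k\leq s^5$. If $e\geq2$, then $n\leq s^{2e}$ and $c_i\leq s^{2i-1}$ for $1\leq i\leq e$.
\end{lemma}

\begin{proof}
Use the vectors belonging to $\theta_D$. Fix $y$, and for $z\sim y$ let $\tilde z$ be the unit vector $(\hat z-\lambda\hat y)/\sqrt{1-\lambda^2}$. Put $\gamma=\gamma_1$. For distinct $z,z'$, the product $\langle\tilde z,\tilde z'\rangle$ is $-1/(s-1)$ if $z\sim z'$, and $(\gamma-1)/((s-1)(s+1-\gamma))$ otherwise.

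Let $e=1$. The two ends of a geodesic of length $3$ have disjoint sets of $\gamma$ neighbours on its middle line, so $2\gamma\leq s+1$. The Schur cube of the Gram matrix of the $\tilde z$ is positive semidefinite, so its constant row sum is non-negative. With (\ref{abe}) this gives
\[
(s-1)^3\geq t(\gamma-1)\Big(1-\frac{(\gamma-1)^2}{(s+1-\gamma)^2}\Big)
=\frac{t(\gamma-1)s(s+2-2\gamma)}{(s+1-\gamma)^2}\geq\frac ts .
\]
Hence $k\leq s^5$.

Let $e\geq2$. Vectors $\tilde z$ from different lines on $y$ are now orthogonal. Let $d(x,y)=i\leq e$. If $d(x,z)=i-1$, then $\langle\hat x,\tilde z\rangle^2=(s^2-1)s^{-2i}$, and if $d(x,z)=i$, then $\langle\hat x,\tilde z\rangle^2\geq s^{-2i}$. Bessel's inequality gives $c_i\leq s^{2i}/(s^2-1)\leq s^{2i-1}$. For $i=e$, every line on $y$ contains some $z\neq y$ of one of these two kinds, so $n\leq s^{2e}$.
\end{proof}

A subgraph is \emph{strongly closed} if, with $x$ and $y$, it contains every $z$ with $d(x,z)+d(z,y)\leq d(x,y)+1$. For $j>h$, we call a strongly closed subgraph of diameter $j$ a \emph{$j$-flat}. We use two known results.

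\begin{lemma}[Hiraki {\cite[Theorem 1.1]{H99}}, {\cite[Theorem 1]{H01}}; Suzuki {\cite[Theorem 1.1]{S}}]\label{hiraki}
Let a distance-regular graph have $a_1>0$, head $h$ and no induced $K_{2,1,1}$. Suppose that $h<m\leq D-h$, that $c_{m-1}<c_m$, and that $a_i=c_ia_1$ for $i\leq m+h-1$. Then, for $h<j\leq m$, any two vertices at distance $j$ lie in a $j$-flat, and every $j$-flat is distance-regular.
\end{lemma}

\begin{lemma}[\cite{BW,DB}; see {\cite[Theorem 9.11]{DKT}}]\label{bw}
A thick regular near $2D$-gon with $D\geq4$ is a dual polar graph if $c_2\geq3$, and a Hamming graph if $(c_2,c_3)=(2,3)$.
\end{lemma}

The next lemma is proved by a standard double count; compare \cite{K}.

\begin{lemma}\label{tower}
If $e>2h$, then the hypotheses of Lemma \ref{hiraki} hold for some $m$ with $e-2h<m\leq e-h$.
\end{lemma}

\begin{proof}
We have $h+1<e$, so $c_{h+1}\geq2$. Put $i=e-2h$. By (\ref{ab}) it suffices to show $c_{i+h}>c_i$.

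Take $x',x,y$ with $d(x',x)=h$, $d(x,y)=i$ and $d(x',y)=i+h$. Let $z_0$ be the neighbour of $x'$ on the unique geodesic to $x$. Put
\[
Z=\Gamma_1(x)\cap\Gamma_{i-1}(y),\qquad Z'=(\Gamma_1(x')\cap\Gamma_{i+h-1}(y))\setminus\{z_0\}.
\]
Each $z\in Z$ is at distance $h$ from $c_{h+1}-1$ vertices of $Z'$. Such a vertex $z'$ is not on the line $x'z_0$, because $\gamma_h=1$, so $d(z',x)=h+1$. Among the $c_{h+1}$ neighbours of $x$ at distance $h$ from $z'$ is the one on the geodesic to $x'$, which is not in $Z$. Thus $z'$ arises from at most $c_{h+1}-1$ vertices $z$, and $|Z'|\geq|Z|$.
\end{proof}

For the rest of this section assume $e>2h$, and fix $m$ as in Lemma \ref{tower}. Put
\[
d_j=c_{j+1}-c_j .
\]
For $h<j\leq m$, a $j$-flat has valency $a_j+c_j$, so it is a regular near $2j$-gon with $c_j$ lines on each vertex. Intersections of strongly closed subgraphs are strongly closed. Comparing valencies, we get the following facts.
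\begin{itemize}
\item[(F1)] Vertices $x,y$ at distance $j$, where $h<j\leq m$, lie in a unique $j$-flat $\Delta(x,y)$. It is contained in every strongly closed subgraph containing $x$ and $y$.
\item[(F2)] If $\Delta$ is a $j$-flat, $y\in\Delta$ and $y\sim z\notin\Delta$, then $d(x,z)=d(x,y)+1$ for all $x\in\Delta$. For $j<m$, choosing $x\in\Delta$ at distance $j$ from $y$ gives a $(j+1)$-flat $\Delta(x,z)$ containing $\Delta$ and $z$. In particular $d_j>0$ for $h\leq j<m$.
\item[(F3)] Let $x,y$ be at distance $j$ in an $i$-flat $\Omega$, where $h\leq j<i\leq m$. The $(j+1)$-flats in $\Omega$ containing $x,y$ partition the $c_i-c_j$ lines of $\Omega$ on $y$ that lead away from $x$ into classes of size $d_j$.
\end{itemize}
Part (i) below is Fisher's inequality for flats (compare \cite[Proposition 19]{H09}), and part (iii) is the familiar argument with ovoidal points from \cite{BW}.

\begin{lemma}\label{ratios}
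For $h<j<m$ put $\rho_j=d_j/d_{j-1}$.
\begin{itemize}
\item[(i)] The $\rho_j$ form a non-decreasing sequence of positive integers.
\item[(ii)] If $h=2$ and $m\geq5$, then $\rho_4\geq s$.
\item[(iii)] If $c_2=2$, $c_3\geq4$ and $m\geq3$, then $\rho_2\geq2s$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $d(x,y)=j-1$ and let $\Sigma$ be a $(j+1)$-flat containing $x,y$. By (F3), $\Sigma$ contains exactly $1+\rho_j$ $j$-flats through $x,y$, so $\rho_j$ is an integer.

Suppose $j+2\leq m$. Take a $(j+2)$-flat $\Omega\supset\Sigma$ and a neighbour $z\in\Omega\setminus\Sigma$ of $y$, and put $\Delta=\Delta(x,z)$. For each $j$-flat $\Delta'\subset\Sigma$ through $x,y$, choose a neighbour $z'$ of $y$ with $\Delta'=\Delta(x,z')$. Then $z'\notin\Delta$, so $\Delta$ and $z'$ lie in a $(j+1)$-flat of $\Omega$. This flat contains $\Delta'$ and differs from $\Sigma$, so it meets $\Sigma$ exactly in $\Delta'$. We obtain $1+\rho_j$ different $(j+1)$-flats between $\Delta$ and $\Omega$. By (F3) there are $1+\rho_{j+1}$ in all.

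(ii) Let $\Delta\subset\Omega$ be a $4$-flat and a $5$-flat. Take a line $L=\{p_0,\dots,p_s\}$ of $\Delta$ and a neighbour $w\in\Omega\setminus\Delta$ of $p_0$. Let $\mathcal H$ be the set of $3$-flats in $\Omega$ containing $w$ and $L$. For $1\leq i\leq s$, apply (F3) to $w,p_i$. It shows that $|\mathcal H|=(c_5-1)/d_2$, and that at least $(c_4-1)/d_2$ members of $\mathcal H$ contain a line of $\Delta$ on $p_i$ other than $L$.

No member does so for two values of $i$. Otherwise it would contain two vertices of $\Delta$ at distance $3$, and would lie in $\Delta$ by (F1). Therefore $c_5-1\geq s(c_4-1)$, and $d_4\geq(s-1)(c_4-1)>(s-1)d_3$.

(iii) Let $\Delta\subset\Omega$ be a $2$-flat and a $3$-flat, and put $c=c_3$. Then $\Delta$ is an $(s+1)\times(s+1)$ grid, and by (F2) exactly $(s+1)^2(1+s(c-2))$ vertices of $\Omega$ are within distance $1$ of it. On the other hand,
\[
|\Omega|=1+sc+\tfrac12s^2c(c-1)+\tfrac12s^3(c-1)(c-2),
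\]
which is larger by $\frac12(s+1)s^2(c-2)(c-3)>0$. So some $w\in\Omega$ is at distance at least $2$ from $\Delta$.

As $\Omega$ has diameter $3$, each line of $\Delta$ has exactly one vertex at distance $2$ from $w$. This gives $s+1$ pairwise non-adjacent vertices $p\in\Delta$. For each of them, two lines on $w$ contain a neighbour of $p$. No line serves two of them, $p$ and $p'$, since by (F2) its neighbour of $p$ is at distance $3$ from $p'$. Hence $c_3\geq2s+2$.
\end{proof}

\section{Comparison with three models}

In this section $e\geq2$. For an integer $q\geq0$ put $[0]=0$ and $[i]=1+q+\cdots+q^{i-1}$ for $i\geq1$. Define an operator $T$ on sequences $(y_i)_{i\geq0}$ by
\[
(Ty)_i=[i]y_{i-1}+(s-1)[i]y_i+s(n-[i])y_{i+1}.
\]
It models a tree of cliques for $q=0$, a Hamming graph for $q=1$, and a dual polar graph for $q\geq2$. Let $\kappa_\alpha=(\alpha^i)_{i\geq0}$ and $\kappa=\kappa_{1/s^2}$. For a polynomial $P\in\mathbb R[X]$, put $\cM(P)=(P(T)\kappa)_0$.

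\begin{lemma}\label{compare}
Let $1\leq f\leq e$. Suppose that $c_i=[i]$ for $i<f$ and $c_f\geq[f]$, and that $c_f>[f]$ or $f=e<D$. Let $Q$ be a monic real polynomial of degree $g\leq f/2$, and put $j=f+1-2g$. Then
\[
b_0b_1\cdots b_{f-1}\,s^{-2f}\leq k^j\cM(Q^2)+|\cM(X^jQ^2)|.
\]
\end{lemma}

\begin{proof}
The matrix $K=\sum_i\sigma_i^2A_i$ is positive semidefinite, and $K_i=s^{-2i}$ for $i\leq f$. By (\ref{ab}), $A$ and $T$ act by the same formula in the coordinates $i<f$. Put $\gamma=\gamma_f$ if $f<D$, and $\gamma=1$ if $f=D$. By (\ref{ab}) and (\ref{abe}), $(AK)_f-(T\kappa)_f=s^{-2f}\delta$, where
\[
\delta=(c_f-[f])\Big(s^2+s-1-\frac1s\Big)+(n-c_f)\Big(\gamma-1+\frac{\gamma^2}{s+1-\gamma}-\frac1s\Big)\geq1 .
\]
By induction on $l\geq1$, the difference $(A^lK)_i-(T^l\kappa)_i$ is $0$ for $i+l\leq f$, and is $b_i\cdots b_{f-1}s^{-2f}\delta$ for $i+l=f+1$. With the weights (\ref{psd}) of $K$, we get
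\[
\sum_r\omega_rQ(\theta_r)^2=\cM(Q^2),\qquad
\sum_r\omega_r\theta_r^jQ(\theta_r)^2=\cM(X^jQ^2)+b_0\cdots b_{f-1}s^{-2f}\delta .
\]
Now use $|\theta_r|\leq k$.
\end{proof}

\begin{proposition}\label{tree}
If $h\geq3$, then $k\leq s^{20}$.
\end{proposition}

\begin{proof}
Suppose $k>s^{20}$. Lemma \ref{compare} applies with $q=0$ and $f=h+1$. Put $\eta=s^2+s-1+t/s\leq k$ and $\phi=s^2+s-1-1/s\leq2s^2$. Then $(T-\eta)\kappa=-\phi\,(1,0,0,\dots)$. Since $A$ and $T$ agree in the coordinates $i<f$,
\[
\cM((X-\eta)R)=-\phi\,(R(A))_0\qquad\text{whenever }\deg R\leq f.
\]

Let $g=\lfloor f/2\rfloor-1\geq1$, and let $V$ be the monic polynomial of degree $g$ with $V(A)=A_g$. Take $Q=(X-\eta)V$, which has degree $g+1$, so that $j=f-1-2g$. Applying (\ref{psd}) to $A_g^2$ gives, for $l\in\{0,j\}$,
\[
|\cM(X^lQ^2)|=\phi\,\big|(A^l(A-\eta I)A_g^2)_0\big|\leq2\phi k^{l+1}k_g\leq2\phi k^{l+1+g}.
\]
As $b_i\geq st\geq k/2$ for $i<f$, Lemma \ref{compare} yields $(k/(2s^2))^f\leq4\phi k^{f-g}$. Since $f\leq2g+3$, we find $k^g\leq s^{3f+5}\leq s^{20g}$, a contradiction.
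\end{proof}

For the Hamming model we also need a lower bound on $n$.

\begin{lemma}\label{quadratic}
If $(c_2,c_3)=(2,3)$ and $5\leq e<D$, then $n\geq(e-1)^2/4$.
\end{lemma}

\begin{proof}
Here $h=1$ and $m=e-1$. By Lemma \ref{bw}, the $(e-1)$-flats are Hamming graphs $H(e-1,s+1)$. Put $\gamma=\gamma_e\geq2$, take $x,y$ at distance $e+1$, and let
\[
C=\Gamma_1(y)\cap\Gamma_e(x),\qquad W=\Gamma_{e-1}(y)\cap\Gamma_2(x).
\]
Each line on $y$ meets $C$ in $0$ or $\gamma$ vertices, so $|C|\leq\gamma n$. For $w\in W$, the set $B(w)=\Gamma_1(y)\cap\Gamma_{e-2}(w)\subseteq C$ has one vertex on each of the $e-1$ lines of $\Delta(y,w)$ on $y$. Each vertex of $C$ is at distance $e$ from $x$, so it lies in $B(w)$ for the same number $N>0$ of vertices $w\in W$. Thus
\begin{equation}\label{W}
(e-1)|W|\leq\gamma nN.
\end{equation}

We claim: if $B(w)$ and $B(w')$ contain different vertices of some line on $y$, then $\Lambda=\Delta(y,w)\cap\Delta(y,w')$ has at most two lines on $y$.

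Being strongly closed in a Hamming graph, $\Lambda$ is a subcube $H(r,s+1)$. Let $p,p'$ be the vertices of $\Lambda$ nearest to $w,w'$. They are distinct, they are at distance $r$ from $y$, and they lie on geodesics from $y$ to $x$. We show that
\begin{equation}\label{gate}
d(x,z)=e+1-r+d(p,z)\qquad\text{for all $z\in\Lambda$ with }d(p,z)<r.
\end{equation}
Fix $j$ coordinates, where $1\leq j<r$. The vertices of $\Lambda$ that differ from $p$ in exactly these coordinates induce a connected graph. One of them is on a geodesic from $p$ to $y$, and so satisfies (\ref{gate}). Let $z,z'$ be adjacent vertices of this graph, with $z$ satisfying (\ref{gate}). The line $zz'$ contains a vertex at distance $j-1$ from $p$, so it is at distance $e-r+j<e$ from $x$. Its nearest vertex to $x$ is therefore unique, and $z'$ satisfies (\ref{gate}) too.

The same holds for $p'$. Since $d(x,p')=e+1-r$, (\ref{gate}) forces $d(p,p')=r$. If $r\geq2$, take $z\in\Lambda$ with $d(p,z)=1$ and $d(p',z)=r-1$. The two expressions for $d(x,z)$ give $r=2$. This proves the claim.

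Fix $w\in W$. The lines of $\Delta(y,w)$ on $y$ contain $(e-1)(\gamma-1)$ vertices of $C\setminus B(w)$. By the claim, each $B(w')$ contains at most two of them. So $(e-1)(\gamma-1)N\leq2|W|$, and (\ref{W}) gives $n\geq(e-1)^2(\gamma-1)/(2\gamma)\geq(e-1)^2/4$.
\end{proof}

\begin{proposition}\label{classical}
Suppose $40\leq e<D$. Then $c_2\leq2$, and if $(c_2,c_3)=(2,3)$, then $k\leq s^{21}$.
\end{proposition}

\begin{proof}
Assume that $c_2\geq3$ or $(c_2,c_3)=(2,3)$, and put $q=c_2-1$. By Lemmata \ref{tower} and \ref{bw}, the $(e-1)$-flats are dual polar graphs or Hamming graphs. Hence $c_i=[i]$ for $i<e$.

To see that $c_e\geq[e]$, take $w\sim x$ and $y$ with $d(w,y)=e$ and $d(x,y)=e-1$. Each of the $c_{e-1}$ vertices $z\in\Gamma_1(x)\cap\Gamma_{e-2}(y)$ has $q$ common neighbours $x'\neq x$ with $w$, all in $\Gamma_{e-1}(y)$. If some $x'$ arose from two vertices $z$, then $\Delta(x,y)$ would contain $x'$ and hence $w$, which is impossible. So $c_e\geq1+qc_{e-1}=[e]$, and Lemma \ref{compare} applies with $f=e$.

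Let $q\geq2$. The parameters of the non-bipartite dual polar graphs give $s^2=q^r$ with $r\in\{1,2,3,4\}$. Direct calculation shows that
\[
T\kappa_\alpha=k\alpha\,\kappa_\alpha+\frac{(1-\alpha)(1+s\alpha)}{\alpha(q-1)}\,(\kappa_{q\alpha}-\kappa_\alpha).
\]
The last term vanishes for $\alpha=1$. So the $\kappa_\alpha$ with $\alpha\in\{1,q^{-1},\dots,q^{-r}\}$ span a $T$-invariant space containing $\kappa$. Hence $Q(T)\kappa=0$ for some monic $Q$ of degree at most $5$. The right side in Lemma \ref{compare} is then zero, a contradiction.

Let $q=1$, and put $g=\lfloor e/2\rfloor\geq20$. Lemma \ref{quadratic} gives $n\geq2e$ and $g^2\leq k$. In the coordinates $0,\dots,n$, the operator $T$ is multiplication by the adjacency matrix of $H(n,s+1)$, and $\kappa$ corresponds to the $n$-th Kronecker power of $(1-s^{-2})I+s^{-2}J$. Therefore $\cM(P)$ is the expectation of $P(Y_1+\cdots+Y_n)$, where the $Y_l$ are independent and equal $s$ with probability $1/s$, and $-1$ otherwise.

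Take $Q=(X-n/s)^g$. The variables $Y_l-1/s$ have mean zero and absolute value at most $s$. In the expansion of $(\sum_l(Y_l-1/s))^{2g}$, only terms involving at most $g$ different variables contribute to the expectation. So
\[
\cM(Q^2)\leq s^{2g}\binom ng g^{2g}\leq(3gsk)^g,\qquad|\cM(X^jQ^2)|\leq k^j\cM(Q^2).
\]
As $b_i=s(n-i)\geq k/2$ for $i<e$, Lemma \ref{compare} gives
\[
k^{g-1}\leq2(2s^2)^e(3gs)^g\leq s^{9g+4}k^{g/2}.
\]
Since $g\geq20$, it follows that $k\leq s^{21}$.
\end{proof}

\section{The differences $c_{i+1}-c_i$ as moments}

Throughout this section $k>s^{80}$. By Lemma \ref{first}, $e\geq40$. We write $d_i=c_{i+1}-c_i$ as before, so that $d_0=1$, and put $\xi_j=\theta_j/k\in[\lambda,1]$.

\begin{lemma}\label{moments}
Let $\theta=k\xi\neq k$ be an eigenvalue of $\Gamma$. There are numbers $\omega_j\geq0$ with sum $1$ such that
\[
\Big|\sum_j\omega_j\xi_j^{\,i}-(\lambda\xi)^id_i\Big|\leq\frac{s^{3i+5}}k\qquad(0\leq i\leq11).
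\]
\end{lemma}

\begin{proof}
Write $u_i=u_i(\theta)$. All indices below are at most $13$, so (\ref{ab}) holds and $a_i+c_i=sc_i\leq s^{2i}$. From
\[
k(\xi u_i-u_{i+1})=c_i(u_{i-1}-u_{i+1})+a_i(u_i-u_{i+1})
\]
we get $|u_{i+1}-\xi u_i|\leq2s^{2i}/k$, and therefore
\begin{equation}\label{power}
|u_i-\xi^i|\leq s^{2i}/k .
\end{equation}
This estimate is valid for every eigenvalue.

Put $\pi_0=0$ and $\pi_i=(u_{i-1}-u_i)/(1-\xi)$ for $i\geq1$. Then $b_i\pi_{i+1}=c_i\pi_i+ku_i$, so $|\pi_i|\leq2$ by induction. The same relation now gives $|\pi_{i+1}-u_i|\leq4s^{2i}/k$, whence
\begin{equation}\label{pi}
|\pi_{i+1}-\xi^i|\leq5s^{2i}/k .
\end{equation}

The matrix $K=\sum_l\sigma_lu_lA_l$ is positive semidefinite. Put $H_i=\lambda^{i-1}c_i\pi_i$, so that $|H_i|\leq2s^i$. Eliminating $b_iu_{i+1}$ by the recurrence and using $a_i=(s-1)c_i$, we find
\[
((A-\lambda\theta I)K)_i=\lambda^i\big(c_iu_{i-1}(\lambda^{-1}-\lambda)+(1-\lambda)a_iu_i\big)=(1-\lambda^2)(1-\xi)H_i .
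\]
The matrix
\[
G=\frac{(A-\lambda\theta I)^2K}{k(1-\lambda^2)(1-\xi)}
\]
is positive semidefinite, and for $i\leq11$ it satisfies
\[
G_i=\lambda^i(c_{i+1}\pi_{i+1}-\xi c_i\pi_i)+\frac{c_i(H_{i-1}-H_{i+1})+a_i(H_i-H_{i+1})}k .
\]
In particular $G_0=1$. By (\ref{pi}), the first term is within $10s^{3i+1}/k$ of $(\lambda\xi)^id_i$. The second has absolute value at most $4s^{3i+1}/k$.

Let the $\omega_j$ be the weights (\ref{psd}) of $G$. Their sum is $1$, and by (\ref{power}), $G_i$ is within $s^{2i}/k$ of $\sum_j\omega_j\xi_j^i$. The total error is at most $15s^{3i+1}/k\leq s^{3i+5}/k$.
\end{proof}

\begin{proposition}\label{start}
Either $c_2\geq3$ or $(c_2,c_3)=(2,3)$.
\end{proposition}

\begin{proof}
Suppose not. By Proposition \ref{tree}, $h\leq2$, so Lemma \ref{tower} applies with $m>36$. Either $c_2=1$ and $h=2$, or $c_2=2$ and $c_3\geq4$. In both cases Lemma \ref{ratios} shows that $\rho_3\leq\rho_4\leq\cdots\leq\rho_{11}$ are positive integers with $\rho_4\geq s$.

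Apply Lemma \ref{moments} with $\xi=\lambda$, and put $\beta_j=s^2\xi_j\in[-s,s^2]$. For $P=\sum_iP_iX^i$ of degree at most $11$, define
\[
\cE(P)=\sum_j\omega_jP(\beta_j),\qquad\cL(P)=\sum_iP_id_i,\qquad\|P\|=\sum_i|P_i|s^{2i}.
\]
The norm is submultiplicative, and Lemma \ref{moments} gives
\begin{equation}\label{EL}
|\cE(P)-\cL(P)|\leq s^{-42}\|P\| .
\end{equation}
If $P$ has integer coefficients, then $\cL(P)$ is an integer. Hence
\begin{equation}\label{round}
P\in\mathbb Z[X],\quad\|P\|\leq s^{40},\quad\min_jP(\beta_j)\geq-\tfrac12\quad\Longrightarrow\quad\cL(P)\geq0 .
\end{equation}
Taking $P=(s^2-X)X^{10}$ gives $\rho_{11}\leq s^2$.

\medskip\noindent
{\bf Claim 1.} $\rho_{2l+1}<\rho_{2l+2}$ for $l=2,3,4$.

Suppose that $\rho_{2l+1}=\rho_{2l+2}=q$ for one of these $l$. Put $R_r=X^r(X-q)$ for $1\leq r\leq4$. Then $\|R_r\|\leq s^{11}$ and $\cL(R_l^2)=0$.

Whenever $\cL(R_r^2)=0$, (\ref{EL}) gives $\cE(R_r^2)\leq s^{-20}$. By the Cauchy--Schwarz inequality, $|\cE(X^iR_r)|\leq s^{-4}$ for $0\leq i\leq3$. By (\ref{EL}) again, the integers $\cL(X^iR_r)$, $0\leq i\leq3$, vanish. For $r\geq2$ we have $R_{r-1}^2=(X^{r-1}-qX^{r-2})R_r$, so $\cL(R_{r-1}^2)=0$. Descending to $r=1$, we obtain
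\[
d_2=qd_1,\qquad d_3=qd_2,\qquad d_4=qd_3 .
\]

If $c_2=1$, this contradicts $d_1=0<d_2$. If $c_2=2$, then $q=\rho_2\geq4$, and
\[
c_3=2+q,\qquad c_4=2+q+q^2,\qquad c_5=2+q+q^2+q^3 .
\]
We now use a divisibility argument familiar from locally projective spaces \cite{DH}. Fix a vertex $y$ of a $5$-flat. Counting the vertices at distance $4$ from $y$ shows that the number of $4$-flats through $y$ in this $5$-flat is
\[
\prod_{i=0}^3\frac{c_5-c_i}{c_4-c_i}=\frac{c_5(c_5-1)}{c_4}.
\]
As $c_5=qc_4+2-q$, it follows that $c_4$ divides $(q-1)(q-2)$. But $0<(q-1)(q-2)<c_4$. This proves Claim 1, and so
\begin{equation}\label{chain}
s\leq\rho_5<\rho_6\leq\rho_7<\rho_8\leq\rho_9<\rho_{10}\leq s^2 .
\end{equation}

\noindent
{\bf Claim 2.} $\rho_7\xi_1\leq1+s^{-34}$.

We may assume $\xi_1>1/\rho_7\geq s^{-2}$. Apply Lemma \ref{moments} with $\xi=\xi_1$, and call the weights $\omega_j'$. Since $\xi_j\geq\lambda$, we have $\sum_j\omega_j'(\xi_j-\lambda)\xi_j^6\geq0$. Thus
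\[
s^{-1}(\lambda\xi_1)^6d_6(1-\rho_7\xi_1)=(\lambda\xi_1)^7d_7-\lambda(\lambda\xi_1)^6d_6\geq-2s^{26}/k .
\]
As $(\lambda\xi_1)^6\geq s^{-18}$ and $d_6\geq1$, we get $\rho_7\xi_1-1\leq2s^{45}/k\leq s^{-34}$. This proves Claim 2.

\medskip
For $i\in\{4,6\}$ consider $P=(s^2-X)(s^2-\rho_7X)X^i$. We have $\|P\|\leq s^{20}$ and $P(\beta_0)=0$. For $j\geq1$, Claim 2 gives $s^2-\rho_7\beta_j\geq-s^{-32}$, so $P(\beta_j)\geq-2s^{-18}$. By (\ref{round}), $\cL(P)\geq0$. After division by $d_i$, these two inequalities read
\begin{align}
\rho_5\rho_7(s^2-\rho_6)&\leq s^2(s^2-\rho_5),\label{i4}\\
\rho_7^2(s^2-\rho_8)&\leq s^2(s^2-\rho_7).\label{i6}
\end{align}
By (\ref{chain}) and (\ref{i4}), $\rho_7(s^2-\rho_7)\leq s(s^2-s)$, that is, $(\rho_7-s)(s^2-s-\rho_7)\leq0$. Since $\rho_7>s$, we get $\rho_7\geq s^2-s$. As $\rho_8<s^2$, (\ref{i6}) now gives $s^2(s-1)^2\leq\rho_7^2\leq s^3$, so $s=2$. But (\ref{chain}) requires $s^2-s\geq3$, a contradiction.
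\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Since $k>s^{80}$, we have $e\geq40$, and by Proposition \ref{start} either $c_2\geq3$ or $(c_2,c_3)=(2,3)$. Proposition \ref{classical} excludes $e<D$. So $\Gamma$ is a thick regular near $2D$-gon with $D\geq40$, and Lemma \ref{bw} completes the proof.\qed

\section{Proofs of Theorems \ref{finite} and \ref{near}}

\noindent{\bf Proof of Theorem \ref{finite}.}
By Theorem \ref{main}, a graph other than a Hamming or dual polar graph has $4\leq k\leq s^{80}$. Bang, Dubickas, Koolen and Moulton \cite{BDKM} proved that there are only finitely many distance-regular graphs of each valency $k\geq3$. This gives the first statement.

If $a_1=1$ and $\theta_D=-k/2$, each edge lies in a unique triangle, and triangles are Delsarte cliques. So the graph is geometric with $s=2$. The Hamming and dual polar graphs with $s=2$ are $H(D,3)$, $B_D(2)\cong C_D(2)$ and $^2A_{2D-1}(2)$.\qed

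\medskip
\noindent{\bf Proof of Theorem \ref{near}.}
Let $\Gamma$ be a thick regular near $2D$-gon with $D>\max\{20,2h\}$ that is neither a Hamming graph nor a dual polar graph. We must bound $D$. By Theorem \ref{finite}, we may assume that $s$ exceeds any given absolute constant.

As $e=D$, Lemma \ref{tower} gives $m>D-2h$. An $(h+1)$-flat is a generalized $2(h+1)$-gon with $s\geq2$, so $h\leq5$ by the Feit--Higman theorem \cite[Theorem 6.5.1]{BCN}. Hence $m\geq D-9\geq12$.

We claim that $\rho_{h+2}\geq s^{1/7}$. For $h\leq2$ this follows from Lemmata \ref{bw} and \ref{ratios}. Let $h\geq3$, put $\rho=\rho_{h+1}$, and take an $(h+1)$-flat $\Delta$ in an $(h+2)$-flat $\Omega$.

There are at least $s^2|\Delta|$ paths $p,w',w$ in $\Omega$ with $p\in\Delta$, $w'\notin\Delta$ and $d(p,w)=2$. They have different ends $w$. Indeed, suppose that $w$ also ends such a path from $\tilde p$. Then $d(w',\tilde p)\leq3\leq h$, and $d(w',\tilde p)=d(p,\tilde p)+1$ by (F2). So every line on $w'$ other than $w'p$ leads away from $\tilde p$, and $2=d(w,\tilde p)=d(p,\tilde p)+2$. Thus $\tilde p=p$, and the paths coincide because $c_2=1$. Hence $|\Omega|\geq s^2|\Delta|$.

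On the other hand, $c_{h+2}-1=(1+\rho)(c_{h+1}-1)$, so $b_i(\Omega)\leq(1+\rho)b_i(\Delta)$ for $i\leq h$. This gives $k_i(\Omega)\leq(1+\rho)^ik_i(\Delta)$ for $i\leq h+1$. Also $k_{h+2}(\Omega)\leq s\,k_{h+1}(\Omega)$. Therefore
\[
s^2\leq|\Omega|/|\Delta|\leq(s+1)(1+\rho)^6 .
\]
For large $s$ this gives $\rho\geq s^{1/7}$, and the claim follows from Lemma \ref{ratios}(i).

Finally, Theorem \ref{main} and Lemma \ref{ratios}(i) give $s^{80}\geq k\geq d_{m-1}\geq s^{(m-h-2)/7}$. So $m\leq567$ and $D\leq576$.\qed

\medskip
\noindent{\bf Remarks.}
(i) We have not tried to optimize the exponent $80$. The generalized hexagons of order $(s,s^3)$ show that it cannot be replaced by $4$.

(ii) The version of the conjecture in \cite{QK} also allows $a_1=0$, and we do not settle that case. Its list would have to include the Hermitian forms graphs over $GF(4)$, which are non-bipartite with $k=(4^D-1)/3$ and smallest eigenvalue $-(k+1)/2$ (see \cite[Section 9.5C]{BCN}).

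\end{document}
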